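\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}[1]{\frac{\partial}{\partial #1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Birational symmetries of foliations of fixed degree]
{On the number of birational symmetries of foliations of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

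\begin{abstract}
Let $\Fcal$ be a holomorphic foliation on $\P^n$ with finitely many birational symmetries. We show that for $n\ge 3$ the number of these symmetries cannot be bounded in terms of the degree of $\Fcal$, in any codimension $2\le q\le n-1$. In particular, every finite cyclic group is the full group of birational symmetries of a foliation of degree three on $\P^3$.
\end{abstract}
\maketitle

\section{Introduction}

Hurwitz's theorem \cite{H} says that a compact Riemann surface of genus $g\ge 2$ has at most $84(g-1)$ automorphisms. It is the model for a long series of results in which a finite group of symmetries is controlled by numerical invariants. For a variety $X$ of general type and dimension $n$, C. Hacon, J. McKernan and C. Xu proved in \cite{HMX} that
$$
|\Bir(X)|\le c_n\,\mathrm{vol}(K_X),
$$
where $c_n$ depends only on $n$.

For a holomorphic foliation $\Fcal$ on a projective surface, the groups $\Aut(\Fcal)$ and $\Bir(\Fcal)$ of biregular and birational symmetries have been studied in the same spirit. J. V. Pereira and P. F. S\'anchez \cite{PS} proved that $\Bir(\Fcal)$ is finite when $\Fcal$ is of general type, and the foliations with infinitely many symmetries were described by S. Cantat and C. Favre in \cite{CaF}. When $K_\Fcal$ is ample and $\Aut(\Fcal)$ is finite, M. Corr\^ea and T. Fassarella \cite{CoF} bounded its order by a function of $K_\Fcal^2$ and $K_\Fcal K_X$. They also obtained the estimate $|\Bir(\Fcal)|\le (d+2)^8$ for reduced foliations of degree $d\ge2$ on $\P^2$. Polynomial bounds for automorphism groups were given in \cite{CM}, and the sharp one on $\P^2$ in \cite{MR}. For birational symmetries, a theorem of C. Spicer and R. Svaldi \cite[Theorem 5.3]{SS} implies that the degree bounds $|\Bir(\Fcal)|$ for all plane foliations of general type, whatever their singularities; see \cite{X} for recent progress. If the degree is left free, arbitrarily large finite groups occur already among plane foliations without affine invariant curves \cite{CMP}.

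Here we consider the corresponding problem in higher dimension: \emph{if $\Fcal$ is a foliation of degree $d$ on $\P^n$ and $\Bir(\Fcal)$ is finite, is its order bounded in terms of $n$ and $d$?} On $\P^n$ this is the same as asking for a bound in terms of the intersection numbers of $K_\Fcal$ and $K_{\P^n}$. For $\Aut(\Fcal)$ such a bound comes from B\'ezout's Theorem, as in \cite[Proposition 3.1]{CoF}. For $\Bir(\Fcal)$, as far as we know, the answer was unknown for every $n\ge 3$.

We show that the answer is negative. The simplest counterexample is the pencil of cubic vector fields
\begin{equation}\label{cubic}
t(t-1)\dd t+x(x-1)\dd x+y\bigl(N(t-x)-t(t-1)-y\bigr)\dd y .
\end{equation}
For each positive integer $N$ it defines a foliation of degree three on $\P^3$ whose group of birational symmetries is cyclic of order exactly $N$. Our main result, Theorem \ref{main}, realizes every finite abelian group generated by $n-2$ elements as $\Bir(\Fcal)$ for a foliation by curves of degree $n$ on $\P^n$, and also for one of degree $n+1$ without rational first integrals. Large abelian subgroups must appear in any counterexample, since Cremona groups have the Jordan property \cite{PrS,Bi}. Corollary \ref{higher rank} gives counterexamples in every codimension $2\le q\le n-1$, and Corollary \ref{quadratic} gives quadratic ones on $\P^4$. We do not settle the case of codimension one. Nor do our results bear on the question, raised in \cite{SS} and \cite[Question 1.1]{X}, of bounding $|\Bir(\Fcal)|$ by the volume for foliations of general type; see Remark \ref{final}.

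The text has three further sections. In Section \ref{foliations} we attach to a foliation by curves a ring on which all its birational symmetries act. In Section \ref{linear} we compute this ring, and then the symmetries, for a class of linear differential equations. In Section \ref{results} we choose equations in this class with many symmetries and find birational models of small degree for them.

\section{Foliations and Transverse Divisors}\label{foliations}

\subsection{Basic Definitions}
Let $X$ be a smooth complex projective variety of dimension $n$ with function field $K$. A \textbf{foliation} $\Fcal$ of rank $r$ and codimension $q=n-r$ on $X$ is a saturated subsheaf $T_\Fcal\subset TX$ of rank $r$ which is closed under the Lie bracket. It is determined by its generic stalk, a $K$-vector space of derivations of $K$. We denote by $\Bir(\Fcal)$ the group of birational self-maps of $X$ preserving $\Fcal$, and call its elements \textbf{symmetries}. We identify it with the group of $\C$-automorphisms of $K$ which normalize this space of derivations. It does not depend on the model $X$.

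Suppose that $r=1$ and that $\Fcal$ is generated by a derivation $\delta$ of $K$. An automorphism $\varphi$ of $K$ is then a symmetry if and only if there is $\mu\in K^*$ such that
\begin{equation}\label{symmetry}
\delta(\varphi(f))=\mu\,\varphi(\delta f)\qquad\text{for all } f\in K .
\end{equation}
It is enough to check this on generators of $K$. The \textbf{rational first integrals} of $\Fcal$ are the elements of $\ker\delta$. By (\ref{symmetry}) they form a subfield stable under $\Bir(\Fcal)$.

A foliation on $\P^n$ has \textbf{degree} $d$ if the determinant of its normal sheaf is $\OO_{\P^n}(d+q+1)$, or equivalently if $K_\Fcal=\OO_{\P^n}(d-r)$. We will use two standard facts, both obtained by computing the order of the pole at infinity.
\begin{enumerate}
\item[(D1)] Let $v$ be a polynomial vector field on $\C^n$ whose coefficients have no common factor and have maximal degree $d$. If its homogeneous part of degree $d$ is not a multiple of the radial vector field, then $v$ defines a foliation of degree $d$ on $\P^n$.
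\item[(D2)] A foliation of codimension $q$ defined on $\C^n$ by a $q$-form with polynomial coefficients of degree at most $d$ has degree at most $d$ on $\P^n$.
\end{enumerate}

\subsection{Functions without movable poles}
The ring introduced below is a simple algebraic version of Okamoto's space of initial conditions \cite{O}. The use of valuations to express the absence of movable singularities is classical, see \cite{M,Bu}.

By a \textbf{prime divisor} of $K$ we mean the valuation $\nu:K^*\to\Z$ given by the vanishing order along an irreducible hypersurface in some normal model of $K$. Its ring $\OO_\nu$ is a localization of a finitely generated $\C$-algebra, and its residue field has transcendence degree $n-1$ over $\C$. If $\Fcal$ is generated by $\delta$, the first of these properties shows that
$$
e=e(\nu)=\min\{\nu(\delta f)\;;\;f\in\OO_\nu\}
$$
is an integer. We say that $\nu$ is \textbf{transverse} to $\Fcal$ if $\nu(\delta\pi)=e$ for a uniformizer $\pi$. This depends neither on $\pi$ nor on the generator $\delta$. Since $\pi^{-e}\delta$ generates $T_\Fcal$ at the generic point of the hypersurface, it means that the hypersurface is not invariant.

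\begin{lemma}\label{order}
Let $\nu$ be transverse to $\Fcal$ and let $f\in K^*$. If $\nu(f)=0$ then $\nu(\delta f)\ge e$. If $\nu(f)\ne0$ then $\nu(\delta f)=\nu(f)+e-1$. In particular $\nu(f)=0$ whenever $\delta f=0$.
\end{lemma}

\begin{proof}
The first assertion is contained in the definition of $e$. For the second, write $f=a\pi^l$ with $\nu(a)=0$ and $l\neq0$. Then $\delta f/f=l\,\delta\pi/\pi+\delta a/a$. The first summand has valuation $e-1$ and the second has valuation at least $e$.
\end{proof}

We define
$$
\OO(\Fcal)=\bigcap_{\nu\ \text{transverse to }\Fcal}\OO_\nu\ \subset K .
$$
An automorphism of $K$ permutes the prime divisors, and a symmetry of $\Fcal$ permutes the transverse ones. Therefore
\begin{equation}\label{invariance}
\varphi(\OO(\Fcal))=\OO(\Fcal)\qquad\text{for every }\varphi\in\Bir(\Fcal).
\end{equation}

\section{Linear Equations with Simple Poles}\label{linear}

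\subsection{Basic Definitions}
We treat two situations at the same time. Each consists of a ring $S$, a derivation $\delta$ of $S$ and a unit $\gamma\in S^*$. In both, $m\ge1$.
\begin{enumerate}
\item[(I)] $S=\C[u_1^{\pm1},\dots,u_m^{\pm1}]$ and $\delta u_i=\beta_iu_i$, where the complex numbers $1,\beta_1,\dots,\beta_m$ are linearly independent over $\Q$. Here $\gamma=1$.
\item[(II)] $S=\C(u_1,\dots,u_m)$ and $\delta=0$ on $S$. Here $\gamma\in S^*$ is arbitrary, and we put $\beta_i=0$.
\end{enumerate}
Fix an integer $k\ge1$ and units $r_0,\dots,r_k\in S^*$. Set
$$
P=t(t-1)\cdots(t-k),\qquad B=S[t,1/P],\qquad R=B[z],
$$
and extend $\delta$ to $R$ by
\begin{equation}\label{normal form}
\delta t=1,\qquad \delta z=\gamma z+g,\qquad\text{where}\quad g=\sum_{j=0}^k\frac{r_j}{t-j}.
\end{equation}
Throughout this section $K=\C(t,u_1,\dots,u_m,z)$ is the fraction field of $R$ and $\Fcal$ is the foliation generated by $\delta$.

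The rings $S$, $B$ and $R$ are factorial. The units of $R$ are those of $B$, namely the products $c=s\prod_j(t-j)^{l_j}$ with $s\in S^*$ and $l_j\in\Z$. For such a unit
\begin{equation}\label{units}
\frac{\delta c}{c}=\frac{\delta s}{s}+\sum_{j=0}^k\frac{l_j}{t-j},
\end{equation}
and $\delta s/s$ is a complex number. Indeed, it is zero in case (II). In case (I), $s$ is a constant times a monomial $u^\alpha$ with $\alpha\in\Z^m$, and $\delta s/s=\alpha\cdot\beta$. Note also that $S$ and $B$ are generated as rings by their units.

\begin{lemma}\label{residues}
The operator $\delta-\gamma$ is a bijection of $S[t]$. Moreover, if $f\in B$ and $s_0,\dots,s_k\in S$ satisfy
$$
\delta f-\gamma f=\sum_{j=0}^k\frac{s_j}{t-j},
$$
then $f=0$ and $s_0=\dots=s_k=0$.
\end{lemma}

\begin{proof}
For a nonzero element $a$ of a field, $d/dt+a$ is a bijection of the polynomial ring in $t$ over this field. This proves the first assertion in case (II). It also does in case (I), where $\delta-\gamma$ acts on each summand $\C[t]u^\alpha$ as $d/dt+(\alpha\cdot\beta-1)$ and $\alpha\cdot\beta\ne1$.

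If $f$ had a pole of order $l\ge1$ along $t=j$, then $\delta f-\gamma f$ would have a pole of order $l+1\ge2$ there. Hence $f\in S[t]$. The left hand side is then a polynomial, so all $s_j$ vanish, and $f=0$ by the first assertion.
\end{proof}

\subsection{The ring $\OO(\Fcal)$}
We first show that $\Fcal$ has no invariant hypersurface in $\operatorname{Spec}R$. The second half of the proof is the usual argument for Shamsuddin derivations \cite{Sh}.

\begin{lemma}\label{darboux}
If a nonzero element $F\in R$ divides $\delta F$, then $F$ is a unit. The field of rational first integrals of $\Fcal$ is $\C$ in case {\rm(I)} and $S$ in case {\rm(II)}.
\end{lemma}

\begin{proof}
Write $\delta F=hF$. Since $\delta$ does not raise the degree in $z$, we have $h\in B$. The hypothesis is not affected when $F$ is multiplied by a unit.

Assume first that $F\in B$. We may suppose that $F\in S[t]$ and that no $t-j$ divides $F$. Then $h\in S[t]$, and in fact $h\in S$ because $\delta$ does not raise the degree in $t$. In case (II), $\delta$ lowers this degree, so $\delta F=0$ and $F\in S^*$. In case (I) write $F=\sum F_\alpha(t)u^\alpha$. The Newton polytope of $hF=\delta F$ with respect to $u$ is contained in that of $F$, which forces $h\in\C$. Thus $F_\alpha'=(h-\alpha\cdot\beta)F_\alpha$ for all $\alpha$. If $F_\alpha\ne0$, this says that $F_\alpha$ is constant and $\alpha\cdot\beta=h$. The last equality holds for at most one $\alpha$, so $F$ is a unit.

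Assume now that $F=az^l+bz^{l-1}+\cdots$ with $l\ge1$ and $a\ne0$. The coefficient of $z^l$ gives $\delta a=(h-l\gamma)a$. By the previous paragraph $a$ is a unit, so we may take $a=1$ and $h=l\gamma$. The coefficient of $z^{l-1}$ now gives $\delta b-\gamma b=-lg$, which contradicts Lemma \ref{residues}.

Finally, let $F_1/F_2$ be a nonzero first integral, with $F_1,F_2\in R$ coprime. From $F_2\delta F_1=F_1\delta F_2$ we see that $F_i$ divides $\delta F_i$. So $F_1/F_2$ is a unit of $R$, and the last assertion follows from (\ref{units}).
\end{proof}

\begin{proposition}\label{ring}
We have $\OO(\Fcal)=R$.
\end{proposition}

\begin{proof}
An irreducible element $F\in R$ defines a prime divisor of $K$. For this divisor $e=0$, because $\delta R\subset R$ and $\delta t=1$. It is transverse by Lemma \ref{darboux}. Since $R$ is factorial, we get $\OO(\Fcal)\subset R$. Conversely, let $\nu$ be any transverse prime divisor. We prove that $R\subset\OO_\nu$ in four steps, using Lemma \ref{order} repeatedly.

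\smallskip
\noindent\emph{Step 1: $\nu(t)\ge0$.} Suppose that $\nu(t)<0$. From $0=\nu(\delta t)=\nu(t)+e-1$ we get $e\ge2$, and therefore
\begin{equation}\label{increase}
\nu(\delta f)>\nu(f)\qquad\text{for all }f\in K^*.
\end{equation}
In case (I) this is false for $f=u_1$. In case (II), $\nu$ vanishes on $S^*$, so its restriction to $S(t)$ is a multiple of the valuation at $t=\infty$ and has residue field $S$. The elements
$$
z_l=-\sum_{i=0}^{l-1}\gamma^{-i-1}\delta^ig\ \in S(t)
$$
satisfy $(\delta-\gamma)(z-z_l)=\gamma^{-l}\delta^lg$. By (\ref{increase}),
$$
\nu(z-z_l)=\nu(\delta^lg)\ge\nu(g)+l .
$$
Hence $z$ belongs to the completion of $S(t)$, and $S(t)$ is dense in $K$. The residue field of $\nu$ is then $S$, of transcendence degree $m$. This is absurd, since for a prime divisor of $K$ this degree is $m+1$.

\smallskip
\noindent\emph{Step 2: $S\subset\OO_\nu$.} By Step 1, $e\le\nu(\delta t)=0$. If $s\in S^*$ then $\delta s/s\in\C$, so $\nu(\delta s/s)\ge0>e-1$, and this forces $\nu(s)=0$. The units generate $S$.

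\smallskip
\noindent\emph{Step 3: $B\subset\OO_\nu$.} Suppose that $a=\nu(t-j)>0$ for some $j$. Then $e-1=-a$. Since $r_j$ and the $t-i$ with $i\neq j$ have valuation zero, $\nu(g)=-a$. We compare this with $g=\delta z-\gamma z$. If $\nu(z)\ne0$, then $\nu(\delta z)=\nu(z)-a<\nu(\gamma z)$, so $\nu(g)=\nu(z)-a\ne-a$. If $\nu(z)=0$, then $\nu(g)\ge\min(e,0)>-a$. Both are contradictions, so $\nu(P)=0$.

\smallskip
\noindent\emph{Step 4: $\nu(z)\ge0$.} If $\nu(z)<0$, then $\nu(\delta z)=\nu(z)+e-1<\nu(z)$. But $\nu(g)\ge0$ by Step 3, so $\delta z=\gamma z+g$ has valuation $\nu(z)$. This last contradiction finishes the proof.
\end{proof}

\subsection{The group of symmetries}
The set $\{0,\dots,k\}$ is preserved by exactly two affine maps, $\sigma(t)=t$ and $\sigma(t)=k-t$. We write $\varepsilon=\pm1$ for the derivative of $\sigma$.

\begin{proposition}\label{group}
The group $\Bir(\Fcal)$ consists of the $\C$-automorphisms $\varphi$ of $K$ with the following properties:
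\begin{enumerate}
\item $\varphi(S)=S$, and $\varphi$ commutes with $\delta$ on $S$;
\item $\varphi(t)=\sigma(t)$ for one of the two maps above, and $\varphi(\gamma)=\varepsilon\gamma$;
\item $\varphi(z)=cz$, where $c\in S^*$, $\delta c=0$ and $\varphi(r_j)=c\,r_{\sigma(j)}$ for $j=0,\dots,k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\sigma(t)-j=\varepsilon(t-\sigma(j))$, an automorphism with $\varphi(t)=\sigma(t)$ satisfies
\begin{equation}\label{image of g}
\varepsilon\varphi(g)=\sum_{j=0}^k\frac{\varphi(r_j)}{t-\sigma(j)} .
\end{equation}
Suppose that (1), (2) and (3) hold. Then $\varepsilon\varphi(g)=cg$, and $\varepsilon=1$ in case (I) because $\gamma=1$. It follows that (\ref{symmetry}) holds with $\mu=\varepsilon$ on $S$, on $t$ and on $z$. So $\varphi$ is a symmetry.

Conversely, let $\varphi\in\Bir(\Fcal)$. By (\ref{invariance}) and Proposition \ref{ring} we have $\varphi(R)=R$. As $B$ is the subring generated by the units of $R$, we also have $\varphi(B)=B$. Consequently
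$$
\varphi(z)=cz+f,\qquad c\in B^*,\ f\in B.
$$

We claim that $\varphi(t)=\sigma(t)$, where $\sigma$ is a M\"obius transformation with complex coefficients permuting $\Sigma=\{0,\dots,k,\infty\}$. Let $L$ be the field of first integrals, given by Lemma \ref{darboux}; it is stable under $\varphi$. In case (II), $L(t)$ is the fraction field of $B$, so it is stable too. In case (I), both $\varphi(t)$ and $\varphi(t)-1$ are units, hence monomials in $u$ with coefficients in $\C(t)$. This is possible only if $\varphi(t)\in\C(t)$. The same applies to $\varphi^{-1}$, so again $\varphi(L(t))=L(t)$. Thus in both cases $\varphi(t)=\sigma(t)$ with $\sigma\in\mathrm{PGL}(2,L)$. The functions $\sigma(t)-j$ are units, so their zeros and poles lie in $\Sigma$. Hence $\sigma^{-1}$ permutes $\Sigma$. Since $\Sigma$ has at least three points, $\sigma$ has complex coefficients, as claimed.

Applying (\ref{symmetry}) to $t$ gives $\mu=\sigma'(t)$. Applying it to $z$ and comparing coefficients, we obtain
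\begin{equation}\label{two equations}
\frac{\delta c}{c}=\sigma'(t)\varphi(\gamma)-\gamma,\qquad\quad
\delta f-\sigma'(t)\varphi(\gamma)f=\sigma'(t)\varphi(g)-cg .
\end{equation}
Here $\gamma$ and $\varphi(\gamma)$ belong to $L^*$. If $\sigma$ were not affine, $\sigma'$ would have a double pole, which (\ref{units}) and the first equation exclude. So $\sigma(t)$ is $t$ or $k-t$, and $\sigma'=\varepsilon$. Now $\delta c/c$ has no poles in $t$, and (\ref{units}) gives $c\in S^*$.

In case (II) it follows that $\delta c=0$ and $\varphi(\gamma)=\varepsilon\gamma$, and (1) holds because $S=L$. In case (I) the first equation reads $\alpha\cdot\beta=\varepsilon-1$, where $c\in\C^*u^\alpha$. By linear independence, $\varepsilon=1$ and $c\in\C^*$. Then $\varphi$ commutes with $\delta$, so the unit $\varphi(u_i)$ has logarithmic derivative $\beta_i$. By (\ref{units}) it lies in $\C^*u_i$, and (1) holds in this case as well.

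In view of (\ref{image of g}), the second equation in (\ref{two equations}) has become
$$
\delta f-\gamma f=\sum_{j=0}^k\frac{\varphi(r_j)-c\,r_{\sigma(j)}}{t-\sigma(j)} .
$$
Lemma \ref{residues} gives $f=0$ and $\varphi(r_j)=c\,r_{\sigma(j)}$ for all $j$.
\end{proof}

\section{Main Results}\label{results}

Proposition \ref{group} produces large finite groups when the residues $r_j$ are high powers of the variables $u_j$. The degree of (\ref{normal form}) is then large too. To lower it, we use the fact that the equation $\delta z=\gamma z+H/P$, for a polynomial $H$, depends up to a translation of $z$ only on the values of $H$ at the roots of $P$. We take for $H$ a product of high powers and divide the unknown by $H$. In the new equation $H$ appears only through its logarithmic derivative, so the exponents have become coefficients. In classical terms, they are now the local exponents at apparent singularities.

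Assume $m\ge k$ and fix positive integers $N_1,\dots,N_k$. For $i=1,\dots,k$ put
$$
Q_i=\frac{P}{t-i},\qquad M_i=\beta_iP+P'-2Q_i,\qquad G_i=(t-i)+Q_iu_i ,
$$
and let
$$
H=\prod_{i=1}^kG_i^{N_i}\in S[t],\qquad r_j=\frac{H(j)}{P'(j)}\quad(j=0,\dots,k).
$$
We have $G_i(i)=P'(i)u_i$, while $G_i(j)=j-i$ for the other roots $j$ of $P$. Hence
\begin{equation}\label{choice}
r_0\in\C^*,\qquad r_j\in\C^*u_j^{N_j}\quad(j=1,\dots,k).
\end{equation}
From now on $\delta$ is the derivation (\ref{normal form}) with these residues. The partial fraction decomposition shows that $H/P-g\in S[t]$. By Lemma \ref{residues} there is $f\in S[t]$ with $\delta f-\gamma f=H/P-g$, that is,
\begin{equation}\label{translated}
\delta(z+f)=\gamma(z+f)+\frac HP .
\end{equation}

\begin{lemma}\label{model}
Replacing $u_1,\dots,u_k,z$ by
$$
x_i=\frac{Q_iu_i}{G_i}\quad(i=1,\dots,k),\qquad y=\frac{H}{z+f}
$$
is a birational change of coordinates. The derivation $v=P\delta$ satisfies
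\begin{equation}\label{field}
v(t)=P,\qquad v(x_i)=M_ix_i(1-x_i),\qquad
v(y)=y\Bigl(\sum_{i=1}^kN_i(Q_i+M_ix_i)-\gamma P-y\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{inverse}
1-x_i=\frac{t-i}{G_i},\qquad\frac{x_i}{1-x_i}=\frac{Pu_i}{(t-i)^2},\qquad z=\frac Hy-f,
\end{equation}
so the change of coordinates is birational. The logarithmic derivative of the second identity is
$$
\frac{\delta x_i}{x_i(1-x_i)}=\beta_i+\frac{P'}{P}-\frac{2}{t-i}=\frac{M_i}{P}.
$$
That of the first identity is then
$$
\frac{\delta G_i}{G_i}=\frac1{t-i}+\frac{\delta x_i}{1-x_i}=\frac{Q_i+M_ix_i}{P}.
$$
Finally, (\ref{translated}) gives $\delta y/y=\delta H/H-\gamma-y/P$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge3$ and let $A$ be a finite abelian group generated by $n-2$ elements.
\begin{enumerate}
\item For every $d\ge n$ there is a foliation $\Fcal$ of rank one and degree $d$ on $\P^n$, defined over $\Q$, such that $\Bir(\Fcal)\simeq A$.
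\item For every $d\ge n+1$ there is a foliation $\Fcal$ of rank one and degree $d$ on $\P^n$, without nonconstant rational first integrals, such that $\Bir(\Fcal)\simeq A$.
\end{enumerate}
In particular, no function of $n$ and $d$ bounds the order of the groups $\Bir(\Fcal)$ which are finite.
\end{theorem}

\begin{proof}
Take $m=k=n-2$ and $\gamma=1$, and write $A\simeq\prod_{i=1}^k\Z/N_i\Z$. We use case (II) for (1) and case (I) for (2). Let $\Fcal$ be the foliation on $\P^n$ defined by the polynomial vector field (\ref{field}) in the affine coordinates $(t,x_1,\dots,x_k,y)$. In case (II) this vector field has integer coefficients. In case (I) its rational first integrals are constant, by Lemma \ref{darboux}.

We apply Proposition \ref{group} to $\varphi\in\Bir(\Fcal)$. Since $\gamma=1$, we have $\varepsilon=1$ and $\varphi(t)=t$. Since $r_0\in\C^*$, we have $c=1$. By (\ref{choice}), the remaining conditions on the residues are $\varphi(u_i)^{N_i}=u_i^{N_i}$. Therefore
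\begin{equation}\label{all symmetries}
\varphi(t)=t,\qquad\varphi(z)=z,\qquad\varphi(u_i)=\zeta_iu_i\quad\text{with }\zeta_i^{N_i}=1 .
\end{equation}
All these automorphisms satisfy the conditions of the proposition, so $\Bir(\Fcal)\simeq A$.

It remains to compute the degree. A common irreducible factor of the coefficients of $v$ would be some $t-j$, and this is impossible because $M_1(j)=\pm P'(j)\ne0$. In case (II) we have $\deg M_i\le k$, and the maximal degree of the coefficients is $k+2=n$, attained by the monomial $t^{k+1}y$. In case (I) we have $\deg M_i=k+1$, and the maximal degree is $k+3=n+1$. As $v(t)$ has degree $k+1$, the top homogeneous part of $v$ has no component along $\partial/\partial t$, so it is not a multiple of the radial vector field. By (D1), $\Fcal$ has degree $n$ in case (II) and $n+1$ in case (I).

For larger $d$ we use the coordinate $\tilde y=y/t^{d-2}$ in place of $y$, which does not change the group. Then
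$$
v(\tilde y)=\tilde y\Bigl(\sum_{i=1}^kN_i(Q_i+M_ix_i)-P-(d-2)\frac Pt-t^{d-2}\tilde y\Bigr)
$$
is a polynomial of degree $d$, and (D1) applies as before.
\end{proof}

\begin{example}
For $n=3$, in case (II), we have $Q_1=t$ and $M_1=-1$, so (\ref{field}) is the vector field (\ref{cubic}). Take $N=2$ and write $u=u_1$. Then
$$
\frac HP=\frac{(t-1+tu)^2}{t(t-1)}=(1+u)^2-\frac1t+\frac{u^2}{t-1},\qquad f=-(1+u)^2 .
$$
The only nontrivial symmetry fixes $t$, sends $u$ to $-u$, and sends $H/y$ to $H/y+4u$.
\end{example}

\begin{remark}
The symmetries (\ref{all symmetries}) commute with $v$, so $A$ is also the centralizer of this polynomial vector field in the Cremona group. Their degrees are large, which explains why they escape B\'ezout's Theorem. Indeed, if $\zeta_i\ne1$ then (\ref{inverse}) gives
$$
\varphi(G_i)=(t-i)\,\frac{1-(1-\zeta_i)x_i}{1-x_i},\qquad
\varphi(y)=\frac{\varphi(H)}{H/y-f+\varphi(f)} .
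$$
Thus $\varphi(y)$ vanishes to order $N_i$ along the hyperplane $(1-\zeta_i)x_i=1$, and $\varphi$ has degree at least $N_i$ in the coordinates $(t,x,y)$.
\end{remark}

We pass to foliations of higher rank.

\begin{corollary}\label{higher rank}
Let $2\le q\le n-1$ and let $A$ be a finite abelian group generated by $q-1$ elements. There is a foliation $\Gcal$ of codimension $q$ and degree at most $n^2$ on $\P^n$, without nonconstant rational first integrals, such that $\Bir(\Gcal)\simeq A$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} we may assume $r=n-q\ge2$. The smooth hypersurfaces of degree $r+2$ in $\P^r$ which are preserved by no nontrivial projective transformation form a nonempty Zariski open set, see \cite[Section 11.8]{KS} and \cite{Po}. Such a hypersurface is embedded by its canonical system, so it has no nontrivial birational self-maps. Choose $h\in\C[w_1,\dots,w_r]$ of degree $r+2$ such that the closure of $\{h=0\}$ lies in this open set. The same then holds for $\{h=t_0\}$, for all but finitely many $t_0\in\C$.

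Let $\Fcal$ be the foliation on $\C^{q+1}$ given by (\ref{field}) in case (I), with $m=k=q-1$ and $\Bir(\Fcal)\simeq A$. Let $\Gcal$ be its pull-back by
$$
\pi:\C^n\longrightarrow\C^{q+1},\qquad\pi(w,x,y)=(h(w),x,y).
$$
The general fiber of $\pi$ is irreducible and tangent to $\Gcal$. So a rational first integral of $\Gcal$ comes from one of $\Fcal$, and is constant.

Let $\psi$ be a birational map preserving $\Gcal$ and let $Z$ be a general fiber of $\pi$. The closure of $\pi(\psi(Z))$ is an irreducible variety which is tangent to $\Fcal$ and passes through a general point. It is therefore a point or the closure of an algebraic leaf. But along a general leaf of $\Fcal$ the function $t$ is a local coordinate and $u_1=a\exp(\beta_1t)$ with $a\ne0$, so this leaf is not algebraic. Hence $\psi$ sends general fibers into fibers. The same is true of $\psi^{-1}$, and we obtain a homomorphism $\Bir(\Gcal)\to\Bir(\Fcal)$. It is injective by the choice of $h$. It is surjective because, by (\ref{all symmetries}), each symmetry of $\Fcal$ has the form $(t,x,y)\mapsto(t,\theta(t,x,y))$, and lifts to $(w,x,y)\mapsto(w,\theta(h(w),x,y))$.

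Finally, $\Gcal$ is defined by the pull-back of the $q$-form $i_v(dt\wedge dx_1\wedge\dots\wedge dx_k\wedge dy)$. The coefficients of $v$ have degree at most $q$ in $t$ and at most $2$ in $(x,y)$. By (D2), and since $n\ge4$,
$$
\deg\Gcal\le q(r+2)+2+(r+1)=(q+1)(r+2)+1\le\frac{(n+3)^2}{4}+1\le n^2 . \qedhere
$$
\end{proof}

A foliation of rank one and degree at most one on $\P^n$ is generated by a global vector field, whose flow gives infinitely many symmetries. So the degree in the next statement is the least possible.

\begin{corollary}\label{quadratic}
For every positive integer $N$, the Lotka--Volterra vector field
$$
t(t-1)\dd t+s(2t-1)\dd s+x(x-1)\dd x+y\,(Nt-Nx-s-y)\dd y
$$
defines a foliation of degree two on $\P^4$ whose group of birational symmetries is dihedral of order $2N$.
\end{corollary}

\begin{proof}
We use case (II) with $k=1$, $m=2$, $N_1=N$ and $\gamma=u_2$. Put $u=u_1$ and $s=\gamma P$. Then $v(s)=s(2t-1)$, so by Lemma \ref{model} the vector field of the statement is $v$, written in the coordinates $(t,s,x,y)$. Its degree is given by (D1). The residues are $r_0=(-1)^{N+1}$ and $r_1=u^N$.

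We apply Proposition \ref{group}. For $\sigma(t)=t$ the conditions are $\varphi(\gamma)=\gamma$, $c=1$ and $\varphi(u)^N=u^N$. For $\sigma(t)=1-t$ they are $\varphi(\gamma)=-\gamma$, $c=r_0u^{-N}$ and $\varphi(u)^N=u^{-N}$. Thus the restriction to $\C(u)$ identifies the group of symmetries with the group of the transformations $u\mapsto\zeta u^{\pm1}$, where $\zeta^N=1$.
\end{proof}

\begin{remark}\label{final}
The foliations of Theorem \ref{main} are not of general type. The last equation in (\ref{field}) is a Riccati equation, so on the model $(\P^1)^n$ the canonical bundle of $\Fcal$ has degree zero on the lines in the direction of $y$, and is not big. Our construction also needs the two transverse variables $u_1$ and $z$. It gives no information on foliations of codimension one, nor on foliations of degree two on $\P^3$.
\end{remark}

\end{document}
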